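\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\n{^{(n)}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\t{{\mathcal T}}
\def\p{{\mathcal P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of subaging in a fragmentation-coagulation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin found a two-time-scale limit for the sizes of the components of a uniform random tree whose edges are removed and put back at random. We give a short and elementary proof of his theorem. The joint moments of the component sizes are probabilities that certain subtrees are uncut. We compute their limits by inclusion-exclusion, knowing only how many cuts are common to two given times.
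\end{abstract}

\section{Introduction}

A system exhibits subaging when it looks stationary during periods much shorter than its age, although its apparent equilibrium depends on that age. Bertoin \cite{Be} established this behavior for a chain of random forests that evolves by fragmentation and coagulation. This note gives a simpler proof of his theorem. We begin with the mechanism that produces the two time scales.

\subsection{Marks and their two time scales}

Take $n-1\geq 1$ sites, all initially unmarked, and toss a fair coin at each step $k=1,2,\ldots$. On heads, a uniformly chosen unmarked site receives a mark. On tails, a uniformly chosen mark is erased. A move that is impossible is skipped.

After about $tn$ steps, the number of marks is of order $\sqrt n$, and it takes of order $n$ further steps to change appreciably. An individual mark, however, lasts only for a number of steps of order $\sqrt n$. In the window $k=tn+s\sqrt n$, the number of marks is therefore frozen while the marks themselves are renewed.

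\subsection{Cutting and repairing a random tree}

Let the sites now be the edges of a uniform random tree $\t_n$ on $\{1,\ldots,n\}$, independent of the dynamics. Deleting the edges that are marked after step $k$ leaves a forest. We write $\X\n_k$ for the sizes of its components, divided by $n$, listed in decreasing order and completed by zeros. Without erasures, this is Pitman's fragmentation \cite{Pi}, whose scaling limit was obtained by Aldous and Pitman \cite{AP} by cutting the Brownian Continuum Random Tree (CRT) at Poisson points. Bertoin's theorem says that in the window above, $\X\n$ converges to a version of the latter model in which cuts come and go.

The proof in \cite{Be}, the only one known to us, conditions on the number of marks and derives a Poisson limit for the marks on reduced trees. It then identifies the limiting transitions as thinning plus immigration, iterates with the Markov property, and removes the conditioning. Finally it returns to masses by an argument of \cite{AP} on exchangeable partitions.

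We replace these steps by the computation of a single probability: that finitely many given subtrees are free of marks at given times. Lemma \ref{L1} expresses it, up to an explicit error, through the cardinality of a union of rectangles. By inclusion-exclusion, it remains only to count the marks common to two times, which Lemma \ref{L2} does with Chebyshev's inequality. Neither a limit theorem for point measures nor the theory of exchangeable partitions is needed.

Several ingredients come from earlier work. As in \cite{AP,Be}, we rely on Donsker's theorem and on Aldous' convergence of reduced trees \cite{Al}, and the survival probability of one mark is computed in \cite{Be}. Power sums are classical test functions for ranked masses; see Ethier and Kurtz \cite{EK}. L\"ohr, Voisin and Winter \cite{LVW} study pruning through test functions of sampled subtrees. Lastly, the marks behave as the customers of a critical processor-sharing queue, for which the separation of time scales is well known; see Gromoll \cite{Gr}.

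The theorem is stated and proved in Section 2. Section 3 contains a comment and an extension to several ages.

\section{Main result}

Let $\t$ be the Brownian CRT of \cite{Al,AP}. It is a compact real tree with a probability measure $\mu$ on its leaves and a length measure $\lambda$ on its skeleton; the distance from $x$ to $y$ is the length $\lambda([x,y])$ of the path between them. For $r>0$, set
$$\nu_r(\d v,\d u)=\frac12\,\d v\otimes\frac1{2r}\,\e^{-u/2r}\,\d u\qquad\hbox{on }\R\times(0,\infty)\,.$$
Given $\t$, take a Poisson point process with intensity $\nu_r\otimes\lambda$. An atom $(v,u,x)$ is a mark located at $x$, which is present at time $s$ if $(v,u)$ belongs to
$$B_s=\{(v,u):v\leq s<v+u\}\,.$$
Note that for $s\leq s'$,
\begin{equation}\label{E1}
\nu_r(B_s\cap B_{s'})=\frac12\int_{-\infty}^s\e^{-(s'-v)/2r}\,\d v=r\,\e^{-(s'-s)/2r}\,.
\end{equation}
Two leaves are in the same component at time $s$ if the path between them carries no mark present at that time. Let $\Y_{r,s}$ be the ranked sequence of the $\mu$-masses of these components. Finally, let $(R_t)_{t\geq0}$ be a reflected Brownian motion started from $0$ and independent of these objects.

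\begin{theorem}[Bertoin \cite{Be}]\label{T1}
For every $t>0$, as $n\to\infty$,
$$\big(\X\n_{\lfloor tn+s\sqrt n\rfloor}\big)_{s\in\R}\ \Longrightarrow\ \big(\Y_{R_t,s}\big)_{s\in\R}$$
in the sense of finite-dimensional distributions, sequences of masses being endowed with the $\ell^1$ distance.
\end{theorem}

We shall use one limit theorem about trees. Give length $1/\sqrt n$ to the edges of $\t_n$, consider the subtree spanned by the vertices $1,\ldots,i$, and suppress its other vertices of degree $2$. Then for each fixed $i$,
\begin{equation}\label{E2}
\begin{array}{c}
\hbox{the labeled shape and the edge-lengths of this reduced tree converge jointly}\\
\hbox{in law to those of the subtree of $\t$ spanned by $i$ independent $\mu$-leaves;}
\end{array}
\end{equation}
see (49) in \cite{Al} or Lemma 9 in \cite{AP}. The same holds for $i$ independent uniform vertices of $\t_n$, since the labels are exchangeable and these vertices are distinct with probability tending to $1$.

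Our starting point is to separate the lifetimes of the marks from their locations. Name each mark after the step at which it is created. Let $A_k=A\n_k$ be the set of names present after step $k$, and let $N_k=|A_k|$. The process $(A_k)$ is a Markov chain on its own: the name $k$ is added when $N_k>N_{k-1}$, and a uniformly chosen name is deleted when $N_k<N_{k-1}$. We may thus run this chain first, independently of $\t_n$. Afterwards we place the marks in order of creation, mark $a$ going to an edge $e_a$ chosen uniformly among those unmarked after step $a-1$.

The first lemma deals with the locations.

\begin{lemma}\label{L1}
Fix the tree $\t_n$ and the trajectory of $(A_k)$, and write ${\bf P}$ for the law of the locations. Let $k_1\leq\cdots\leq k_d$ be steps and $S_1,\ldots,S_d$ sets of edges. Let $V$ be the event that for every $j$, no edge of $S_j$ is marked after step $k_j$. Then
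$$\left|{\bf P}(V)-\exp\bigg(-\frac1{n-1}\Big|\bigcup_{j=1}^d A_{k_j}\times S_j\Big|\bigg)\right|\leq\frac{2dML(M+L)}{(n-1)^2}\,,$$
where $M=\max_{k\leq k_d}N_k$ and $L=|S_1\cup\cdots\cup S_d|$.
\end{lemma}

\proof Let $K=\bigcup_jA_{k_j}$, so that $|K|\leq dM$. For $a\in K$, let $F_a$ be the union of the $S_j$ for which $a\in A_{k_j}$. Then
$$V=\{e_a\notin F_a\hbox{ for all }a\in K\}\,,\qquad\sum_{a\in K}|F_a|=\Big|\bigcup_jA_{k_j}\times S_j\Big|\,.$$
We generate the locations from independent edges $e'_a$, each uniform among all $n-1$ edges. If $e'_a$ is unmarked after step $a-1$, we take $e_a=e'_a$; otherwise we draw $e_a$ uniformly among the unmarked edges. For $a\in K$, the event $e_a\neq e'_a$ has probability at most $M/(n-1)$. Conditionally on it, each of $e_a$ and $e'_a$ is uniform, because the procedure is invariant under permutations of the edges. Hence $V$ and $V'=\{e'_a\notin F_a\hbox{ for all }a\in K\}$ satisfy
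$$|{\bf P}(V)-{\bf P}(V')|\leq\sum_{a\in K}{\bf P}\big(e_a\neq e'_a,\ \{e_a,e'_a\}\cap F_a\neq\emptyset\big)\leq dM\cdot\frac M{n-1}\cdot\frac{2L}{n-1}\,.$$
Now ${\bf P}(V')=\prod_{a\in K}(1-x_a)$ with $x_a=|F_a|/(n-1)$. This product differs from $\exp(-\sum_ax_a)$ by at most $\sum_ax_a^2\leq dML^2/(n-1)^2$. \QED

\medskip
We turn to the lifetimes. Until it first reaches $n-1$, the process $N=N\n$ is a simple random walk minus its running minimum. By Donsker's theorem and Skorohod's representation, we may therefore assume that almost surely
\begin{equation}\label{E3}
n^{-1/2}N\n_{\lfloor tn\rfloor}\longrightarrow R_t\qquad\hbox{locally uniformly in }t\geq0\,.
\end{equation}

\begin{lemma}\label{L2}
Fix $t>0$ and $s\leq s'$, and put $k=\lfloor tn+s\sqrt n\rfloor$ and $k'=\lfloor tn+s'\sqrt n\rfloor$. Then
$$n^{-1/2}|A_k\cap A_{k'}|\longrightarrow R_t\,\e^{-(s'-s)/2R_t}\qquad\hbox{in probability.}$$
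\end{lemma}

\proof Condition on $R$ and on the paths $N\n$, and write $r=R_t>0$. By \eqref{E3} and the continuity of $R$, we have $N_h\sim r\sqrt n$ uniformly for $k\leq h\leq k'$. For large $n$, no move is then skipped in this range, so the set $D$ of erasure steps in $(k,k']$ has cardinality
$$|D|=\tfrac12(k'-k+N_k-N_{k'})=\tfrac12(s'-s)\sqrt n+o(\sqrt n)\,.$$
Given $A_k$, any one of its names survives until step $k'$ with probability
$$q=\prod_{h\in D}\Big(1-\frac1{N_{h-1}}\Big)\longrightarrow\e^{-(s'-s)/2r}\,,$$
and any two distinct names both survive with probability $\prod_{h\in D}(1-2/N_{h-1})\leq q^2$. Thus $|A_k\cap A_{k'}|$ has mean $qN_k$ and variance at most $N_k$, and Chebyshev's inequality concludes. \QED

\medskip
\noindent{\bf Proof of Theorem \ref{T1}:}\hskip10pt
Let $\p$ be the space of sequences $x_1\geq x_2\geq\cdots\geq0$ with sum at most $1$. It is compact for pointwise convergence. The power sums $p_m(x)=\sum_ix_i^m$, $m\geq2$, are continuous on $\p$ because $x_i\leq1/i$. They separate points, because $x_1=\lim_mp_m(x)^{1/m}$, after which one subtracts $x_1^m$ and repeats. By the Stone--Weierstrass theorem, finite-dimensional convergence in $\p$ will follow from
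\begin{equation}\label{E4}
\E\prod_{j=1}^dp_{m_j}\big(\X\n_{k_j}\big)\longrightarrow\E\prod_{j=1}^dp_{m_j}\big(\Y_{R_t,s_j}\big)\,,\qquad k_j=\lfloor tn+s_j\sqrt n\rfloor\,,
\end{equation}
for all $d\geq1$, all $m_1,\ldots,m_d\geq2$ and all $s_1\leq\cdots\leq s_d$, repetitions being allowed.

Now $p_m$ is the probability that $m$ independent random points fall in the same component, that is, span a subtree without marks. So, independently for each $j$, let $S\n_j$ be the set of edges spanned by $m_j$ independent uniform vertices of $\t_n$. Likewise, let $S_j$ be the subtree of $\t$ spanned by $m_j$ independent $\mu$-leaves. For nonempty $J\subseteq\{1,\ldots,d\}$, put $S\n_J=\bigcap_{j\in J}S\n_j$ and $S_J=\bigcap_{j\in J}S_j$. In the reduced tree of all the sampled points, the shape determines which edges make up each of these intersections. Hence \eqref{E2} gives
\begin{equation}\label{E5}
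\big(n^{-1/2}|S\n_J|\big)_J\ \Longrightarrow\ \big(\lambda(S_J)\big)_J\,.
\end{equation}

The left side of \eqref{E4} is the probability of the event $V$ of Lemma \ref{L1} for the sets $S\n_j$. By \eqref{E3} and \eqref{E5}, both $M/\sqrt n$ and $L/\sqrt n$ are tight. The error in that lemma therefore tends to $0$ in probability, and it never exceeds $1$. The right side of \eqref{E4} is the probability that the Poisson process has no atom in $\bigcup_jB_{s_j}\times S_j$. The two sides are thus $\E\,\e^{-\Lambda_n}+o(1)$ and $\E\,\e^{-\Lambda}$, where
$$\Lambda_n=\frac1{n-1}\Big|\bigcup_jA_{k_j}\times S\n_j\Big|\,,\qquad\Lambda=(\nu_{R_t}\otimes\lambda)\Big(\bigcup_jB_{s_j}\times S_j\Big)\,.$$
In both models, a mark is present at all the times indexed by $J$ exactly when it is present at the first and at the last. Inclusion-exclusion yields
\begin{align}
\Lambda_n&=\sum_{J\neq\emptyset}(-1)^{|J|-1}\,\frac{|A_{k_{\min J}}\cap A_{k_{\max J}}|\cdot|S\n_J|}{n-1}\,,\label{E6}\\
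\Lambda&=\sum_{J\neq\emptyset}(-1)^{|J|-1}\,\nu_{R_t}(B_{s_{\min J}}\cap B_{s_{\max J}})\,\lambda(S_J)\,.\nonumber
\end{align}
The names are independent of the tree and of the sampled vertices. So Lemma \ref{L2}, \eqref{E1} and \eqref{E5} show that the terms of the first sum converge jointly in law to those of the second. Hence $\Lambda_n\Longrightarrow\Lambda$, and since $\Lambda_n\geq0$, this proves \eqref{E4}.

It remains to pass to $\ell^1$. On sequences with sum $1$, the pointwise and $\ell^1$ topologies agree by Scheff\'e's lemma, so it suffices that $\Y_{r,s}$ have sum $1$ almost surely. This is known from \cite{AP}, and is quickly checked. Let $U_1,U_2,\ldots$ be independent $\mu$-leaves. The expected missing mass is the probability that the component of $U_1$ is $\mu$-null. In that case, almost surely every path $[U_1,U_i]$, $i\geq2$, carries a mark at time $s$. Given the tree and the leaves, this has probability at most $r\inf_{i\geq2}\lambda([U_1,U_i])$, which vanishes almost surely because $U_1$ lies in the support of $\mu$. \QED

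\section{A comment and a complement}

The law of $\t_n$ entered the proof only through \eqref{E5}. The argument therefore applies unchanged to any random trees with $n$ vertices for which \eqref{E2} holds with uniformly sampled vertices. This justifies, for such trees, a remark made in Section 3 of \cite{Be}.

Lemma \ref{L1} puts no restriction on the steps $k_j$, so we may also observe the chain at several ages. The result is that distinct windows remain linked only through the tree and the reflected Brownian motion.

\begin{corollary}\label{C1}
Let $0<t_1<\cdots<t_p$. The $p$ processes $(\X\n_{\lfloor t_in+s\sqrt n\rfloor})_{s\in\R}$ converge jointly, in the sense of Theorem \ref{T1}, to processes $(\Y^i_{R_{t_i},s})_{s\in\R}$ built on the same tree $\t$ from Poisson processes that are independent given $\t$ and $R$.
\end{corollary}

\proof Repeat the proof of Theorem \ref{T1} with steps $k_1\leq\cdots\leq k_d$ taken in the $p$ windows. Suppose that $k_{\min J}=\lfloor t_in+s\sqrt n\rfloor$ and that $k_{\max J}$ lies in a later window. For every $s'>s$ and all large $n$,
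$$A_{k_{\min J}}\cap A_{k_{\max J}}\subseteq A_{k_{\min J}}\cap A_{\lfloor t_in+s'\sqrt n\rfloor}\,.$$
Applying Lemma \ref{L2} and then letting $s'\to\infty$, we see that the term of \eqref{E6} indexed by $J$ tends to $0$ in probability. Hence $\Lambda_n$ converges in law to the sum of the variables $\Lambda$ attached to the $p$ windows. The exponential of minus this sum is the conditional probability that none of the $p$ independent Poisson processes has an atom in its own union of rectangles. This is the required analogue of \eqref{E4}. \QED

\end{document}
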